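\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{example}{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Induce}{\textup{\textbf{Induce}}}
\newcommand{\Walk}{\textup{\textbf{Walk}}}
\newcommand{\Profit}{\mathrm{Profit}}

\title{Watch and Walk:\\ A Short Proof for Optimizing from Revealed Preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
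In a Stackelberg game with revealed preferences feedback, a leader posts
prices and watches the response of a follower whose utility she does not know.
Roth, Ullman and Wu proved that, in a broad class of $d$-dimensional games,
$\tilde O(d^{9.5}/\alpha^4)$ observations suffice to find an $\alpha$-optimal
action, even if the follower optimizes only approximately. Their proof uses
Lagrangian duality, no-regret dynamics, and a simulated annealing algorithm
that rests on the theory of log-concave sampling.

We give a short proof that uses none of these. One telescoping inequality
shows that the leader can induce any target response. She then chooses targets
by a Metropolis walk at a single temperature, which we analyze by shrinking
its domain toward the optimum. The proof is self-contained, tolerates the same
order of error in the follower's responses, and lowers the number of
observations to $\tilde O(d^5/\alpha^4)$.
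\end{abstract}

\section{Introduction}

A shop sells $d$ divisible goods to a returning customer. Each day it posts
prices, sees which bundle he buys, and counts its profit. It has no formula
for his valuation or for its own costs. How many days does it need to find
nearly optimal prices? Methods for concave maximization do not apply directly,
even to a single good.

\begin{example}
Suppose that $x$ units are worth $3x^{1/3}$ to the customer and cost $x$ to
produce. At price $p$ he buys $x=p^{-3/2}$ units. The profit
$p^{-1/2}-p^{-3/2}$ is strictly convex for $p>5$. In terms of the quantity
sold, the same profit is the concave function $x^{1/3}-x$.
\end{example}

Roth, Ullman and Wu~\cite{RUW16} turned this change of variables into a
general theorem. A leader chooses $p$, and a follower responds with an $x$
that maximizes $\phi(x)-\ip px$ up to an error $\zeta$, where $\phi$ is
unknown and $\sigma$-strongly concave. The leader's objective is also unknown,
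but is concave and $\lambda_L$-Lipschitz as a function of $x$. Their main
theorem \cite[Section~4.2]{RUW16} finds an $\alpha$-optimal action from
$\tilde O(d^{9.5}/\alpha^4)$ observations, provided that
$\alpha\ge\Omega(d\lambda_L\sqrt{\zeta/\sigma})$.

Their algorithm has two levels. The inner level finds an action that induces a
given target. Its analysis sets up a Lagrangian game, computes the value of
that game with bounded prices, and reaches an approximate equilibrium by
no-regret play. The outer level searches over targets with the algorithm of
Belloni, Liang, Narayanan and Rakhlin~\cite{BLNR15}. Most of the difficulty
lies inside that algorithm, whose analysis needs the conductance of
hit-and-run~\cite{LV06}, a cooling schedule~\cite{KV06}, and repeated rounding
to isotropic position.

\subsection{Our Results and Techniques}

We prove the main theorem of~\cite{RUW16} from first principles, with $d^5$ in
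place of $d^{9.5}$ (Theorem~\ref{thm:main}). We keep the two levels and give
each a direct argument.

For the inner level we run the price adjustment of~\cite{RUW16} with step size
$\sigma$. At this step size, the quadratic term in the update is exactly the
one that strong concavity supplies. A telescoping sum then shows that
\emph{the target itself is almost a best response to the average price}.

The outer level must maximize a concave function from values with errors of
order $\alpha/d$. Gradient estimation does not suffice for this, since its
guarantees need errors of order $\alpha^2/\sqrt d$~\cite{RL16}. We use a
Metropolis walk. The walk does not have to mix: it only has to visit a good
point once. Suppose that its stationary weight is about $e^{f}$, with $f$
concave, and shrink the domain by a factor $e^{-t}$ toward the maximizer. A
region on which $f$ is $\Delta$ below its maximum loses a factor $e^{td}$ in
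volume and gains a factor of about $e^{t\Delta}$ in weight. So when
$\Delta\gg d$, \emph{every such region has a heavier copy within one step of
the walk}, and cannot hold the walk for long. This one substitution in an
integral replaces isoperimetry, cooling and rounding. The only tool we use
beyond elementary convexity and probability is that the norm of a self-adjoint
operator is determined by its quadratic form.

The profit maximization guarantee of~\cite{RUW16} follows from the same two
steps (Section~\ref{sec:profit}). We do not revisit their other applications,
or the variants in their appendix that depend polylogarithmically on
$1/\alpha$ when responses are exact. Our constants are large and have not been
optimized.

\subsection{Related Work}

The model, the change of variables, the two-level design and the price
iteration all come from~\cite{RUW16}. Roth, Slivkins, Ullman and
Wu~\cite{RSUW17} extend the approach to welfare maximization with random
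buyers. Ji, Mehta and Telgarsky~\cite{JMT18} give a simpler, one-level
algorithm for welfare, using the smoothness of the dual of a strongly concave
valuation. Both papers assume a known cost function, which gives them
gradients, so neither covers an unknown objective. Our analysis of the inner
level is the standard one for Uzawa's dual gradient method~\cite{AHU58} with
an inexact oracle~\cite{DGN14,NN13}, written without the dual function. We
claim no novelty for it.

That random walks tolerate bounded perturbations of a log-concave density goes
back to Applegate and Kannan~\cite{AK91}, and the underlying comparison
appears in Holley and Stroock~\cite{HS87}. The work closest to our outer level
is the analysis of Langevin dynamics by Zhang, Liang and
Charikar~\cite{ZLC17}. They bound hitting times instead of mixing times,
observe that the bounds survive perturbation, and estimate a restricted
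Cheeger constant by moving sets along a vector field.
Lemma~\ref{lem:shrink} is a finite-step $L^2$ version of their idea for the
radial field, in the spirit of Hardy's inequality. It applies directly to the
walk, so no smoothing, surface measure or Cheeger inequality is needed. For
convex functions, \cite[Proposition~1]{ZLC17} uses log-concave isoperimetry
instead, and loses a logarithmic factor in the tolerated error. Our use of
overlapping steps follows Lov\'asz and Simonovits~\cite{LS93}, and comparing
quadratic forms along short paths follows Diaconis and
Saloff-Coste~\cite{DS93}.

\section{Preliminaries}

We write $\|\cdot\|$ for the Euclidean norm and $B$ for the closed unit ball
in $\RR^d$. The projection $\Pi_K$ onto a closed convex set $K$ never
increases the distance to a point of $K$. A differentiable function $\phi$ is
\emph{$\sigma$-strongly concave} if
$\phi(x)\le\phi(y)+\ip{\nabla\phi(y)}{x-y}-\frac\sigma2\|x-y\|^2$ for all
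$x,y$ in its domain. If $y$ maximizes $\phi$ over a convex set, the linear
term is nonpositive, so every $x$ in the set satisfies
\begin{equation}\label{eq:growth}
\phi(x)\le\phi(y)-\tfrac\sigma2\|x-y\|^2 .
\end{equation}
The total variation distance between $\cN(z,s^2I)$ and $\cN(z',s^2I)$ is the
standard normal measure of a centered interval of length $\|z-z'\|/s$, and
hence at most $\|z-z'\|/(2s)$. The notation $\tilde O$ hides logarithmic
factors.

\section{Stackelberg Games with an Unknown Follower}

\subsection{The Model and Problem Setup}

We use the model of \cite[Section~4]{RUW16}. The leader and the follower have
compact convex action sets $\cA_L,\cA_F\subseteq\RR^d$. The follower's utility
is $U_F(p,x)=\phi(x)-\ip px$, where $\phi$ is concave and differentiable on
$\RR^d$, and his best response to $p$ is $x^*(p)$. What he plays is a
\emph{$\zeta$-best response} $x'(p)\in\cA_F$:
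\[
U_F(p,x'(p))\ge U_F(p,x^*(p))-\zeta .
\]
Here $x'$ is any fixed measurable function with this property. The leader has
utility $U_L(p,x)$, and her objective in terms of the follower's action is
\[
\psi(x)=\max\{U_L(p,x)\mid p\in\cA_L,\ x^*(p)=x\}.
\]
She knows $\cA_F$ and the constants below, but not $\phi$, $U_L$ or $\psi$.

\begin{assumption}\label{ass:game}
The set $\cA_F$ has diameter at most $\gamma$. On this set, $\psi$ is concave
and $\lambda_L$-Lipschitz, and $\phi$ is non-decreasing, $\sigma$-strongly
concave and $\lambda_F$-Lipschitz. The set $\cA_L$ contains
$\cP=\{p\in\RR^d_+\mid\|p\|\le\lambda_F\}$.
\end{assumption}

Monotonicity and the Lipschitz bound say that $\nabla\phi(y)\in\cP$ for every
$y\in\cA_F$.\footnote{This is immediate at interior points and extends to the
boundary by continuity. If $\cA_F$ has no interior, monotonicity on $\cA_F$
alone can be vacuous, and we read the two conditions as this statement about
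gradients. The proof in~\cite{RUW16} also uses them off the set, at
coordinatewise maxima of pairs of points.} In one \emph{observation}, the
leader posts $p$ and sees $x'(p)$. As in~\cite{RUW16}, when $p$ is an output
of the inner level she also sees the value $\psi(x'(p))$.

\subsection{Inducing a Target Action}

The inner level raises the price of whatever the follower takes too much of,
and lowers the price of whatever he takes too little of.

\begin{algorithm}[ht]
\caption{Inducing a target action: $\Induce(y,\eps)$}
\begin{algorithmic}
\STATE \textbf{Input:} a target $y\in\cA_F$ and an accuracy $\eps>0$
\STATE Let $p_1=0$ and $T=\lceil 8\lambda_F^2/(\sigma\eps)^2\rceil$
\FOR{$t=1,\dots,T$}
\STATE Observe $x_t=x'(p_t)$ and set
$p_{t+1}=\Pi_\cP\big(p_t+\sigma(x_t-y)\big)$
\ENDFOR
\STATE \textbf{Output:} $\bar p=\frac1T\sum_{t=1}^Tp_t$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:induce}
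If $\nabla\phi(y)\in\cP$ and $\zeta\le\sigma\eps^2/16$, then $y$ and
$x'(\bar p)$ both lie within $\eps/2$ of $x^*(\bar p)$.
\end{theorem}

\begin{proof}
Let $q=\nabla\phi(y)$. For every $x\in\cA_F$,
\begin{align*}
U_F(p_t,x)-U_F(p_t,y)-\zeta
&\le U_F(p_t,x_t)-U_F(p_t,y)
&&\text{($\zeta$-best response)}\\
&\le\ip{q-p_t}{x_t-y}-\tfrac\sigma2\|x_t-y\|^2
&&\text{(strong concavity)}\\
&=\tfrac1{2\sigma}\big(\|q-p_t\|^2-\|q-p_t-\sigma(x_t-y)\|^2\big)\\
&\le\tfrac1{2\sigma}\big(\|q-p_t\|^2-\|q-p_{t+1}\|^2\big)
&&\text{($q\in\cP$).}
\end{align*}
The left side is affine in $p_t$ and the right side telescopes. Averaging over
$t$ gives
\[
U_F(\bar p,x)-U_F(\bar p,y)\le\zeta+\frac{\lambda_F^2}{2\sigma T}
\le\frac{\sigma\eps^2}8 .
\]
So $y$, like $x'(\bar p)$, is a $(\sigma\eps^2/8)$-best response to $\bar p$.
Now apply~\eqref{eq:growth} to $U_F(\bar p,\cdot)$.
\end{proof}

\subsection{Searching over Targets}

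Let $K\subseteq\RR^d$ be a compact convex set of diameter at most $\gamma$,
and let $\psi\colon K\to\RR$ be concave and $\lambda$-Lipschitz. Suppose that
we can evaluate a measurable function $\Psi$ with $|\Psi-\psi|\le\lambda\eps$
on $K$. Put $R=\gamma/\eps+3$. Algorithm~\ref{alg:walk} measures lengths in
units of $\eps$ and values in units of $\lambda\eps$. In it, $c_0$ is the
absolute constant of Lemma~\ref{lem:shrink}.

\begin{algorithm}[ht]
\caption{Searching over targets, in units where $\lambda=\eps=1$:
$\Walk(K,\Psi)$}\label{alg:walk}
\begin{algorithmic}
\STATE Let $D=K+B$, and let $F(z)=\Psi(\Pi_Kz)$ for $z\in D$
\STATE Let $s=1/(10d)$ and $N=\lceil c_0^{-1}dR^2\ln R\rceil$, and pick any
$b\in K$
\FOR{each of $\lceil4\ln R\rceil$ phases}
\STATE Draw $z_0$ uniformly from $b+B$
\FOR{$n=1,\dots,N$}
\STATE Set $z_n=z_{n-1}$ and draw $u\sim\cN(z_{n-1},s^2I)$
\STATE If $u\in D$, replace $z_n$ by $u$ with probability
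$\min\{1,e^{F(u)-F(z_{n-1})}\}$
\ENDFOR
\STATE Replace $b$ by a maximizer of $\Psi$ among
$b,\Pi_Kz_0,\dots,\Pi_Kz_N$
\ENDFOR
\STATE \textbf{Output:} $b$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:walk}
$\Walk(K,\Psi)$ evaluates $\Psi$ at $O(dR^2\log^2R)$ points, and its output
satisfies
\[
\Ex[\Psi(b)]\ge\max_K\psi-13d\lambda\eps .
\]
\end{theorem}

We work in the units of the algorithm, and translate so that $\psi$ has
maximum value $0$, attained at the origin. Then $0\in D\subseteq RB$, and
$-R\le\Psi\le1$. Extend $\psi$ by
\[
f(z)=\max_{y\in K}\big(\psi(y)-\|z-y\|\big).
\]
This function is concave, being a partial maximum of a jointly concave
function. It is $1$-Lipschitz and equals $\psi$ on $K$, so $|F-f|\le2$ on $D$.

Unmarked integrals are over $D$. Write $\ip h{h'}_F=\int hh'e^F$ and
$\|h\|_F^2=\int h^2e^F$, and likewise $\|h\|_f^2=\int h^2e^f$. Let $g_z$ be
the density of $\cN(z,s^2I)$, and put
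\[
w(z,u)=g_z(u)\min\{e^{F(z)},e^{F(u)}\}.
\]
The transition operator of the walk is
$(Ph)(z)=h(z)+e^{-F(z)}\int(h(u)-h(z))\,w(z,u)\,du$. Since $w$ is symmetric,
$P$ is self-adjoint for $\ip\cdot\cdot_F$, and
\begin{equation}\label{eq:energy}
\|h\|_F^2-\ip h{Ph}_F=\cE(h),\qquad\text{where}\quad
\cE(h)=\frac12\iint(h(z)-h(u))^2\,w(z,u)\,du\,dz .
\end{equation}

We first check that steps from nearby points overlap. This is the reason for
walking on $K+B$, which has no corners.

\begin{lemma}\label{lem:overlap}
If $z,z'\in D$ and $\|z-z'\|\le s/10$, then
$\int\min\{w(z,u),w(z',u)\}\,du\ge e^{f(z)-3}/20$.
\end{lemma}

\begin{proof}
Write $z=a+\rho\nu$ with $a\in K$, $0\le\rho\le1$ and $\|\nu\|=1$, and let
\[
A=\{z+\xi\mid\ip\nu\xi\le-s,\ \|\xi\|^2\le2s\}.
\]
For such $\xi$ we have $\|\rho\nu+\xi\|^2\le\rho^2+2s(1-\rho)\le1$, so
$A\subseteq D$. When $\xi\sim\cN(0,s^2I)$, the first condition holds with
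probability more than $0.15$. By Markov's inequality the second fails with
probability at most $ds/2=0.05$. Thus $\int_Ag_z\ge1/10$. The densities $g_z$
and $g_{z'}$ are within $1/20$ in total variation, so
$\int_A\min\{g_z,g_{z'}\}\ge1/20$. Finally, $z$, $z'$ and all points of $A$
are within distance $1$ of $z$, so $F\ge f(z)-3$ at each of them.
\end{proof}

The next lemma is the main step, and the only place where the concavity of
$f$ is used.

\begin{lemma}\label{lem:shrink}
Let $12d\le\Delta\le R$ and $G=\{z\in D\mid f(z)\ge-\Delta/3\}$. If
$h\in L^2(D)$ vanishes on $G$, then
\[
\cE(h)\ge c_0\Big(\frac{\Delta}{dR}\Big)^2\|h\|_F^2 ,
\]
where $c_0\in(0,1)$ is an absolute constant.
\end{lemma}

\begin{proof}
Let $t=1/(100dR)$ and $\theta=e^{-t}$. The map $z\mapsto\theta z$ sends $D$
into itself and moves each point by at most $tR=s/10$. Put
$h_\theta(z)=h(\theta z)$. We bound $\|h-h_\theta\|_f$ from both sides.

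Concavity and $f(0)=0$ give $f(\theta z)\ge\theta f(z)$. If
$h(\theta z)\ne0$, then $f(\theta z)<-\Delta/3$, and so
$f(z)\le e^tf(\theta z)\le f(\theta z)-t\Delta/3$. Changing variables to
$\theta z$,
\[
\|h_\theta\|_f^2\le e^{-t\Delta/3}\int h(\theta z)^2e^{f(\theta z)}\,dz
\le e^{td-t\Delta/3}\|h\|_f^2\le e^{-t\Delta/4}\|h\|_f^2 .
\]
As $t\Delta\le1/100$, the triangle inequality gives
\begin{equation}\label{eq:lower}
\|h-h_\theta\|_f\ge(1-e^{-t\Delta/8})\|h\|_f\ge\frac{t\Delta}9\|h\|_f .
\end{equation}

For the upper bound, pass from $z$ to $\theta z$ through a common neighbor
$u$. By Lemma~\ref{lem:overlap} and the same change of variables,
\begin{align*}
\frac{e^{-3}}{20}\|h-h_\theta\|_f^2
&\le\iint(h(z)-h(\theta z))^2\min\{w(z,u),w(\theta z,u)\}\,du\,dz\\
&\le2\iint\Big[(h(z)-h(u))^2w(z,u)
   +(h(\theta z)-h(u))^2w(\theta z,u)\Big]\,du\,dz\\
&\le4(1+e^{td})\,\cE(h)\le9\,\cE(h).
\end{align*}
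Combine this with~\eqref{eq:lower} and $\|h\|_f^2\ge e^{-2}\|h\|_F^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:walk}]
Consider a phase that begins with gap $\Delta=-\Psi(b)\ge12d$, and let $G$ be
as in Lemma~\ref{lem:shrink}. If the walk visits $G$, the phase ends with gap
at most $\Delta/3+2\le\Delta/2$. We show that this has probability at least
$1/2$.

Let $\chi$ be the indicator of $D\setminus G$, and let $Qh=\chi P(\chi h)$ be
the operator of the walk killed on $G$. Put $\kappa=c_0\Delta^2/(dR)^2$. Since
$P$ preserves nonnegativity, \eqref{eq:energy} and Lemma~\ref{lem:shrink} give
\[
|\ip h{Qh}_F|\le\ip{\chi|h|}{P(\chi|h|)}_F\le(1-\kappa)\|h\|_F^2 .
\]
As $Q$ is self-adjoint, its norm is at most $1-\kappa$. Let $\mu$ be the
density of $z_0$. By Cauchy--Schwarz,
\[
\Pr[z_0,\dots,z_N\notin G]=\ip{\mu e^{-F}}{Q^N1}_F
\le e^{-\kappa N}\Big(\int\mu^2e^{-F}\cdot\int e^F\Big)^{1/2}.
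\]
On $b+B$ we have $F\ge f(b)-3\ge-\Delta-4$, so the first integral is at most
$e^{\Delta+4}/\mathrm{vol}(B)$. The second is at most $eR^d\,\mathrm{vol}(B)$.
Their product is at most $R^{2\Delta}$, because $R\ge e$ and $d+5\le\Delta$.
Also $\kappa N\ge(\Delta^2/d)\ln R\ge2\Delta\ln R$. So the walk misses $G$
with probability at most $R^{-\Delta}\le1/2$.

The gap never increases. Hence, whether or not $\Delta\ge12d$, a phase that
begins with gap $\Delta$ ends with expected gap at most $\frac34\Delta+3d$.
The initial gap is at most $R$, so the expected final gap is at most
$(3/4)^{4\ln R}R+12d\le13d$. Each phase makes at most $N+1$ new evaluations.
\end{proof}

\subsection{Optimizing the Leader's Utility}

Several leader actions may induce the same response and yet give her different
utilities. Assumption~4.2 of~\cite{RUW16} asks that the price iteration return
a best one. We make the same assumption, for the iteration run with our
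parameters.

\begin{assumption}\label{ass:best}
Every output $p$ of $\Induce$ satisfies $U_L(p,x^*(p))=\psi(x^*(p))$.
\end{assumption}

This holds trivially if $U_L$ depends only on the follower's action.
Remark~\ref{rem:drop} shows that it can be dropped if $\cA_F$ is not too thin.

\begin{theorem}[Main theorem]\label{thm:main}
Under Assumptions~\ref{ass:game} and~\ref{ass:best}, for every $\alpha>0$ with
$\alpha\ge56\,d\lambda_L\sqrt{\zeta/\sigma}$, the leader can find an action
$\hat p$ such that
\[
\Ex\big[U_L(\hat p,x^*(\hat p))\big]\ge\max_{p\in\cA_L}U_L(p,x^*(p))-\alpha .
\]
The number of observations is
\[
\tilde O\bigg(d\,\Big(1+\frac{d\lambda_L\gamma}{\alpha}\Big)^2
\Big(1+\frac{d\lambda_L\lambda_F}{\sigma\alpha}\Big)^2\bigg),
\]
which is $\tilde O(d^5/\alpha^4)$ for $\alpha\le1$ and fixed
$\gamma,\sigma,\lambda_L,\lambda_F$.
\end{theorem}

\begin{proof}
Let $\eps=\alpha/(14d\lambda_L)$, so that $\zeta\le\sigma\eps^2/16$. For
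$y\in\cA_F$ let $p(y)=\Induce(y,\eps)$ and $\Psi(y)=\psi(x'(p(y)))$.
Evaluating $\Psi$ takes $T+1$ observations, and
$|\Psi-\psi|\le\lambda_L\eps$ by Theorem~\ref{thm:induce}. Compute
$b=\Walk(\cA_F,\Psi)$ and return $\hat p=p(b)$. By Assumption~\ref{ass:best}
and Theorems~\ref{thm:induce} and~\ref{thm:walk},
\[
\Ex\big[U_L(\hat p,x^*(\hat p))\big]=\Ex\big[\psi(x^*(\hat p))\big]
\ge\Ex[\Psi(b)]-\lambda_L\eps\ge\max_{\cA_F}\psi-\alpha .
\]
By the definition of $\psi$, every $p\in\cA_L$ has
$U_L(p,x^*(p))\le\max\psi$. The total number of observations is
$O(TdR^2\log^2R)$.
\end{proof}

The algorithm is also computationally efficient. A price update takes $O(d)$
arithmetic operations, and a step of the walk takes one Gaussian sample and
one projection onto the known set $\cA_F$.

\begin{remark}\label{rem:drop}
Suppose that $\cA_F$ contains a ball of radius $\gamma/d$ centered at $a$, and
that $\alpha\le\lambda_L\gamma$, which bounds the variation of $\psi$. Take
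$\eps=\alpha/(15d\lambda_L)$ and $\delta=d\eps/\gamma$, and run $\Walk$ on
$K=(1-\delta)\cA_F+\delta a$. This lowers the maximum of $\psi$ by at most
$d\lambda_L\eps$. Since $K+\eps B\subseteq\cA_F$, each $x=x^*(p(y))$ is an
interior point, and $\nabla\phi(x)$ is the only action that induces it. So
Theorem~\ref{thm:main} holds without Assumption~\ref{ass:best}, with $60$ in
place of $56$. With other constants, any radius $\Omega(\gamma/d)$ will do.
This covers the well-rounded sets for which \cite{RUW16} state their outer
algorithm.
\end{remark}

\section{Profit Maximization}\label{sec:profit}

We return to the shop, in the setting of \cite[Section~3]{RUW16}. Bundles lie
in a convex set $C$ of diameter at most $\gamma$, with
$(0,1]^d\subseteq C\subseteq\RR^d_+$. Each $x\in C$ has a multiple
$\tau x\in C$ with $0<\tau<1$. The cost $c$ is convex and
$\lambda_c$-Lipschitz. The valuation $v\ge0$ is non-decreasing and homogeneous
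of some degree $k\ge0$. On $C$ it is differentiable, $\sigma$-strongly concave
and H\"older continuous: $|v(x)-v(y)|\le\lambda_v\|x-y\|^\beta$ for a fixed
$\beta\in(0,1]$. At prices $p\ge0$ the customer buys his best response
$x^*(p)$, which is assumed to exist. The shop sees this bundle and
$\Profit(p)=\ip p{x^*(p)}-c(x^*(p))$.

As in~\cite{RUW16}, we use homogeneity to make profit concave in the bundle,
and we keep the targets away from the boundary.

\begin{theorem}\label{thm:profit}
For $0<\alpha\le1$, the shop can find prices $\hat p$ with
$\Ex[\Profit(\hat p)]\ge\sup_{p\ge0}\Profit(p)-\alpha$, using a number of
observations polynomial in $d$, $1/\alpha$, $\gamma$, $1/\sigma$, $\lambda_v$
and $\lambda_c$.
\end{theorem}

\begin{proof}
Concavity of $v$ along a ray forces $k\le1$. Let $r=kv-c$, a concave function.
For $x=x^*(p)$, the customer's utility from $\tau x$ is
$\tau^kv(x)-\tau\ip px$. Its derivative at $\tau=1$ is nonnegative, and is
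zero if $x$ is interior to $C$. So $\Profit(p)\le r(x)$, with equality if $x$
is interior.

Let $\lambda=1+\lambda_v+\lambda_c$ and
$\delta=\gamma^{-1}(\alpha/(2\lambda))^{1/\beta}$, and put
$K=(1-\delta)\overline C+\frac\delta2(1,\dots,1)$. The open ball of radius
$\delta/2$ around any point of $K$ lies in $C$. Every point of $C$ is within
$\delta\gamma\le1$ of $K$, so
\[
\max_Kr\ge\sup_Cr-\lambda(\delta\gamma)^\beta
\ge\sup_{p\ge0}\Profit(p)-\alpha/2 .
\]
Let $K'=K+\frac\delta4B$. From $x\in K'$, a step of length $\delta/8$ against
$\nabla v(x)$ stays in $C$. It lowers $v$ by at least
$\frac\delta8\|\nabla v(x)\|$, by concavity, and by at most $\lambda_v$, by
H\"older continuity. So $v$ and $r$ are $L$-Lipschitz on $K'$, where
$L=8\lambda/\delta$.

Take $\phi=v$, $\lambda_F=L$ and $\eps=\alpha/(26dL)\le\delta/4$. For $y\in K$
let $p(y)=\Induce(y,\eps)$ and $\Psi(y)=\Profit(p(y))$. The proof of
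Theorem~\ref{thm:induce} does not need the follower's action set to be closed,
so $x^*(p(y))$ is within $\eps$ of $y$. It therefore lies in $K'$, in the
interior of $C$, and $\Psi(y)=r(x^*(p(y)))$ is within $L\eps$ of $r(y)$.
Theorem~\ref{thm:walk} now gives $b\in K$ with
$\Ex[\Psi(b)]\ge\max_Kr-\alpha/2$. Return $\hat p=p(b)$. Both $T$ and $R$ are
polynomial in the stated parameters.
\end{proof}

\section{Conclusion}

The theorem of Roth, Ullman and Wu comes down to a telescoping sum and a
change of variables. Our outer level makes $\tilde O(d^3/\alpha^2)$
evaluations, whereas the algorithm of~\cite{BLNR15} makes $\tilde O(d^{4.5})$,
with only polylogarithmic dependence on $1/\alpha$. The faster inner level
pays for the difference. It would be interesting to know whether the shrinking
argument can also give polylogarithmic dependence, perhaps with steps that
adapt to the shape of the level sets.

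\end{document}
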